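# Many differences and few sums from a hyperplane section of a simplex

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cutler, Pebody and Sarkar proved that for every $\varepsilon>0$ there is a set $A\subset\mathbb Z$ with $|A-A|\ge|A|^{2-\varepsilon}>1$ and $|A+A|\le|A|^{1.7354+\varepsilon}$. Their proof uses a theory of fractional dilates and a computer calculation. We give a short direct proof that needs neither: intersect a lattice simplex with a random hyperplane modulo a prime. The same argument lowers the exponent to $1.7166$.

## 1. Introduction

How small can $A+A$ be when $A-A$ is almost as large as possible?

Ruzsa [9] showed that there are $\eta>0$ and arbitrarily large sets with $|A-A|\ge|A|^2-|A|^{2-\eta}$ and $|A+A|\le|A|^{2-\eta}$. His inequality $|A|\,|A-A|\le|A+A|^2$ shows that the sumset exponent cannot be below $3/2$. Hennecart, Robert and Yudin [5] showed that lattice simplices have many more differences than sums. Cutler, Pebody and Sarkar combined the two constructions to prove the following.

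**Theorem A** ([4, Corollary 7]). *For every $\varepsilon>0$ there is a finite $A\subset\mathbb Z$ with $|A-A|\ge|A|^{2-\varepsilon}>1$ and $|A+A|\le|A|^{1.7354+\varepsilon}$.*

To my knowledge this is the best exponent in the literature, and the proof in [4] is the only one. The recent constructions of Kravitz [7] and of Lin and Li [8] concern other comparisons between sums and differences.

We prove a stronger statement. Put
$$\rho=\frac{11^{11}}{10^{10}},\qquad c_0=\frac{20}{9}-\frac{22}{9\log_2\rho}=1.71659\ldots$$
Call a pair $(x,y)\in A^2$ *ambiguous* if some other pair in $A^2$ has the same difference.

**Theorem 1.** *For every $c>c_0$ there are $\eta>0$ and arbitrarily large finite sets $A\subset\mathbb Z$ that have $|A+A|\le|A|^c$ and at most $|A|^{2-\eta}$ ambiguous pairs. In particular, $|A-A|\ge|A|^2-|A|^{2-\eta}$.*

Theorem A follows without machine computation. Indeed $\rho=11(1+\frac1{10})^{10}<11e<2^5$, so
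$$c_0<\frac{20}9-\frac{22}{45}=\frac{26}{15}<1.7354 .$$

**What is new.** The proof in [4] keeps each point of a high Cartesian power of a simplex independently at random. It develops a norm for fractional dilates and an entropy formula for that norm. It proves limit theorems for two random sets and transfers them to one set using "rainbow" vectors. It then finds the exact multiplicities of all differences in a simplex, and evaluates the resulting expression by computer in dimension 14929.

We instead keep the points of a single simplex that satisfy one random linear congruence. The difference $x-y$ determines the pair $(x,y)$ once the coordinatewise minimum of $x$ and $y$ is known. That minimum is usually small enough for the congruence to identify it. The sums also satisfy a congruence, which divides the bound on their number by the modulus. This extra saving improves the exponent, and it leaves enough room to replace the computer calculation by $11e<32$.

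**Credit.** The simplex comes from [5], and the description of the representations of a difference in Step 2 also appears in [4]. Identifying a vector by a short random hash is the idea of Slepian–Wolf coding [10]. Linear hashing is used for its compatibility with addition by Körner and Marton [6] and by Coppersmith and Winograd [2]. No result from these papers is assumed.

Section 2 is the entire proof. Section 3 deduces the fractional form of Theorem A stated in [4]. An independent appendix gives short proofs of the two general theorems of [4] on fractional dilates, and of its result on $A+2\cdot A$.

## 2. Proof of Theorem 1

We use Stirling's formula, Bertrand's postulate, and the inequalities of Markov, Chebyshev and Chernoff. The last [1] says that an average of $d$ independent copies of a variable with exponentially decaying tails is within any fixed $\delta>0$ of its mean, except with probability $e^{-\Omega(d)}$. Implied constants may depend on $c$.

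**Parameters.** Let $n$ be large and let $d=99n$. Write $|x|=x_1+\dots+x_d$, and put
$$\Delta_j=\{x\in\mathbb Z_{\ge0}^d:|x|=j\},\qquad B=\Delta_{11n}.$$
The size $|\Delta_j|=\binom{d+j-1}{j}$ increases with $j$. For fixed $a>0$, Stirling's formula gives
$$|\Delta_{\lfloor an\rfloor}|=F(a)^ne^{o(n)},\qquad\text{where } F(a)=\frac{(99+a)^{99+a}}{99^{99}\,a^a}.\tag{1}$$
Cancelling common factors,
$$\frac{F(11)}{F(1)}=\frac{110^{110}}{11^{11}\,100^{100}}=\rho^9,\qquad \frac{F(22)}{F(1)}=\frac{121^{121}}{22^{22}\,100^{100}}=\frac{\rho^{20}}{2^{22}}=(\rho^9)^{c_0}.$$
Since $c>c_0$, by continuity we can fix $Q\in(F(1),F(11))$, and then $\tau\in(1,2)$, such that
$$\frac{F(22)}{Q}<\Big(\frac{F(11)}{Q}\Big)^c\qquad\text{and}\qquad F(\tau)<Q.\tag{2}$$
Choose a prime $p\in[Q^n,2Q^n]$. For large $n$ we have $p>11n$, so coordinates of points of $B$ are congruent modulo $p$ only when they are equal.

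**Step 1: almost all pairs are typical.** Let $x\wedge y$ denote the coordinatewise minimum. Call $(x,y)$ *typical* if $|x\wedge y|\le\tau n$ and $x,y$ differ in more than $4n$ coordinates. We claim that only an $e^{-\Omega(n)}$ fraction of the pairs in $B^2$ are atypical.

Choose all $2d$ coordinates of $x$ and $y$ independently, each equal to $j\ge0$ with probability $\frac9{10}10^{-j}$. Then
$$\mathbb E\min(x_i,y_i)=\sum_{j\ge1}100^{-j}=\frac1{99},\qquad \mathbb P(x_i\ne y_i)=\frac2{11}.$$
So $|x\wedge y|$ has mean $n$, and the number of differing coordinates has mean $18n$. By Chernoff's inequality, $(x,y)$ is atypical with probability $e^{-\Omega(n)}$.

Every point of $B$ has the same probability, namely $(9/10)^{99n}10^{-11n}=F(11)^{-n}$. By (1), the event $x,y\in B$ therefore has probability $e^{-o(n)}$. Conditioning on this event gives the uniform distribution on $B^2$, and the claim follows.

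**Step 2: a typical pair has few rivals.** Let $(x,y)\in B^2$ be typical. A *rival* is a different pair $(x',y')\in B^2$ with $x'-y'=x-y$. Put $w=x\wedge y$ and $w'=x'\wedge y'$. Both $x-w$ and $x'-w'$ equal the positive part of $x-y$, so
$$x'-x=w'-w\qquad\text{and}\qquad |w'|=|w|\le\tau n .$$
Thus $w'$ determines the rival, and there are at most $|\Delta_{\lfloor\tau n\rfloor}|$ rivals.

Moreover, $x'-x$ is nonzero and has at most $|w|+|w'|<4n$ nonzero coordinates, whereas $y-x$ has more than $4n$. Hence $x,y,x'$ are not collinear modulo $p$.

**Step 3: cut by a hyperplane.** Choose $(u,v)\in\mathbb F_p^d\times\mathbb F_p$ uniformly at random, and put
$$A=\{x\in B: u\cdot x\equiv v \pmod p\},\qquad N=\frac{|B|}{p}=\Big(\frac{F(11)}Q\Big)^ne^{o(n)}.$$
The values of $u\cdot x-v$ at affinely independent points of $\mathbb F_p^d$ are independent and uniform. So one point, two distinct points, or three non-collinear points of $B$ lie in $A$ with probability $p^{-1}$, $p^{-2}$ or $p^{-3}$ respectively. In particular,
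$$\mathbb E|A|=N,\qquad \operatorname{Var}|A|\le N.$$
Every $s\in A+A$ lies in $\Delta_{22n}$ and satisfies $u\cdot s\equiv2v$, so
$$\mathbb E|A+A|\le|\Delta_{22n}|/p.$$

Let $Z$ be the number of ambiguous pairs in $A^2$. An ambiguous pair $(x,y)$ has $x=y$, or is atypical with $x\neq y$, or is typical and has a rival $(x',y')$ with $x'\in A$. By Steps 1 and 2,
$$\mathbb EZ\le N+e^{-\Omega(n)}\frac{|B|^2}{p^2}+\frac{|B|^2\,|\Delta_{\lfloor\tau n\rfloor}|}{p^3}\le e^{-\Omega(n)}N^2,$$
where the last inequality uses (1) and $F(\tau)<Q<F(11)$.

By Chebyshev's and Markov's inequalities, with probability at least $1-\frac4N-\frac13-\frac13>0$ we have simultaneously
$$|A|\ge N/2,\qquad |A+A|\le3|\Delta_{22n}|/p,\qquad Z\le3\,\mathbb EZ.$$
Fix such an $A$. For large $n$, (1) and (2) give
$$|A+A|\le\big(F(22)/Q\big)^ne^{o(n)}\le|A|^c.$$
Also $Z\le e^{-\Omega(n)}|A|^2\le|A|^{2-\eta}$ for some fixed $\eta>0$, because $|A|\le|B|=e^{O(n)}$.

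Finally, read each vector as the digits of an integer in base $22n+1$. This map is additive, and it is injective on $B$ and on $B+B$. It therefore preserves $|A|$ and $|A+A|$. It also preserves $Z$, since $x-y=x'-y'$ means $x+y'=x'+y$. ∎

## 3. The fractional formulation

We recall the notation of [4]. For finitely supported $\gamma:\mathbb Z\to[0,\infty)$, let
$$\|\gamma\|=\min_{0\le\theta\le1}\ \sum_{z\in\operatorname{supp}\gamma}\gamma(z)^\theta .$$
Call $\gamma$ *strictly spartan* if $\sum_z\gamma(z)\log\gamma(z)<0$. A *fractional set* is a finitely supported $\alpha:\mathbb Z\to[0,1]$; it satisfies $\|\alpha\|=\sum_z\alpha(z)$. Define
$$(\alpha+k\cdot\alpha)(z)=\sum_{i+kj=z}\alpha(i)\alpha(j).$$

The case $c=1.7354$ of the next statement is [4, Theorem 6].

**Corollary 2.** *For every $c>c_0$ there is a fractional set $\alpha$ with $\|\alpha\|>1$ such that $\alpha-\alpha$ is strictly spartan and $\|\alpha+\alpha\|\le\|\alpha\|^c$.*

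*Proof.* Take a large set $A$ from Theorem 1 with exponent $c'\in(c_0,c)$, and let $\alpha=\frac12\mathbf 1_A$. Taking $\theta=0$ gives
$$\|\alpha+\alpha\|\le|A+A|\le|A|^{c'}\le(|A|/2)^c=\|\alpha\|^c.$$
Let $r(z)$ count the pairs in $A^2$ with difference $z$, so that $\gamma=\alpha-\alpha$ equals $r/4$. Then
$$4\sum_z\gamma(z)\log\gamma(z)=\sum_{x,y\in A}\log\frac{r(x-y)}4\le|A|^{2-\eta}\log|A|-|A|^2\log4<0.\qquad∎$$

## Appendix. The other principal results of [4]

Nothing above depends on this appendix.

### A.1. Random sets drawn from a fractional set

Let $\alpha$ be a fractional set with $a=\|\alpha\|>1$, let $k$ be a nonzero integer, and let $\gamma=\alpha+k\cdot\alpha$. Extend $\alpha$ and $\gamma$ to $\mathbb Z^n$ by taking products over coordinates. Let $S\subset\mathbb Z^n$ contain each $x$ independently with probability $\alpha(x)$. Clearly $\mathbb E|S|=a^n$ and $\operatorname{Var}|S|\le a^n$.

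**Proposition 3** ([4, Theorem 4]). *As $n\to\infty$, $(\mathbb E|S+k\cdot S|)^{1/n}\to\|\gamma\|$.*

*Proof.* Fix $z\in\mathbb Z^n$. The weights $\alpha(x)\alpha(y)$ of the solutions of $x+ky=z$ sum to $\gamma(z)$. Each solution shares a point with at most two others, so the solutions split into three classes of pairwise disjoint solutions. By independence within the heaviest class,
$$\mathbb P(z\in S+k\cdot S)\ge1-e^{-\gamma(z)/3}\ge\tfrac14\min(1,\gamma(z)).$$
Put $W=\sum_z\min(1,\gamma(z))$. Treating the solutions with $x=y$ separately for the upper bound, we get
$$W/4\le\mathbb E|S+k\cdot S|\le W+a^n.$$

Let $\theta\in[0,1]$ attain the minimum defining $\|\gamma\|$. Since $\min(1,t)\le t^\theta$, we have $W\le\|\gamma\|^n$. On $\mathbb Z$ we have $\gamma\le a$, so $\gamma^\theta\ge\gamma/a$, and summing gives $\|\gamma\|\ge a$. This proves the upper bound.

For the lower bound we use Cramér's change of measure [3]. Let $V$ have $n$ independent coordinates with law $\gamma^\theta/\|\gamma\|$ on $\operatorname{supp}\gamma$, and put $L=\log\gamma(V)$. Then
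$$W=\|\gamma\|^n\,\mathbb Ee^{\psi(L)},\qquad\text{where }\psi(t)=\min(0,t)-\theta t.$$
Differentiating at the minimiser shows that $\mathbb EL=0$ if $0<\theta<1$, that $\mathbb EL\ge0$ if $\theta=0$, and that $\mathbb EL\le0$ if $\theta=1$. In every case $\psi(\mathbb EL)=0$. Since $\psi$ is 1-Lipschitz, Jensen's inequality gives
$$\mathbb Ee^{\psi(L)}\ge e^{-\mathbb E|L-\mathbb EL|}\ge e^{-O(\sqrt n)}.\qquad∎$$

**Proposition 4** (implying [4, Theorem 5]). *Suppose $\gamma$ is strictly spartan. Then, with probability tending to 1, $|S+k\cdot S|\ge(1-o(1))|S|^2$ if $k\neq1$, and $|S+S|\ge(\frac12-o(1))|S|^2$ if $k=1$.*

*Proof.* When $k=1$, we do not count swapping the summands as a new representation. As in [4], choose distinct $b,b'\in\operatorname{supp}\alpha$ such that $b+kb'$ has no other representation over $\operatorname{supp}\alpha$. For $k<0$, take $b$ largest and $b'$ smallest. For $k>0$, take $b'$ largest and $b$ second largest.

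Call $(x,y)$ *good* if $\gamma(x+ky)\le1/n$ and $(x_i,y_i)=(b,b')$ for some $i$. Under the product measure $\alpha(x)\alpha(y)/a^{2n}$, each $\log\gamma(x_i+ky_i)$ has mean $a^{-2}\sum\gamma\log\gamma<0$. By the law of large numbers, the good pairs have measure $1-o(1)$.

Let $(x,y)$ be good, and let $(x',y')$ be another representation of $x+ky$ of positive weight. The choice of $b,b'$ forces $x,y,x',y'$ to be distinct. So, given $x,y\in S$, another representation occurs in $S^2$ with probability at most $\gamma(x+ky)\le1/n$.

The expected number of pairs in $S^2$ with another representation is thus at most $a^n+o(a^{2n})+a^{2n}/n=o(a^{2n})$. Apply Markov's inequality to this number and Chebyshev's inequality to $|S|$. ∎

### A.2. The dilate $A+2\cdot A$

This is the Hypercube+Interval construction of [4], with a covering argument in place of the exact counts.

Let $n/2\le m\le n$. Let $H$ be the set of integers in $[0,4^n)$ whose base-4 digits are all 0 or 1. Put $I=\{0,\dots,4^m-1\}$ and $A=H\cup I$. Then $|H+H|=3^n$ and $H+2\cdot H=\{0,\dots,4^n-1\}$.

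Let $T$ be the set of the $2^{n-m}$ multiples of $4^m$ in $H$. Since $T\subset A\subset T+I$, we have $2^{n+m}\le|A+I|\le2^{n+m+1}$. As $A+A=(H+H)\cup(A+I)$, it follows that, with absolute implied constants,
$$|A|\asymp4^m,\qquad|A+A|\asymp3^n+2^{n+m},\qquad|A+2\cdot A|\asymp4^n .$$
These estimates give [4, Corollary 10]. For $n=3j$ and $m=2j$, they give $K:=|A+A|/|A|\asymp2^j$ and $|A+2\cdot A|\asymp K^2|A|$. Hence $|A+2\cdot A|>K^{2-\varepsilon}|A|$ for large $j$, which is [4, Corollary 12].
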